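\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Result}
\newtheorem*{maintechnical}{Main Technical Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fotwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\AF}{\ensuremath{\mathrm{AF}}}
\newcommand{\NEXP}{\textnormal{\textsc{NExpTime}}}
\newcommand{\TOWER}{\textnormal{\textsc{Tower}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pal}{\mathit{Pal}}

\title{Order-Invariance of the Adjacent Fragment is Decidable,\\ on Finite and on Arbitrary Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adjacent fragment extends two-variable logic to any number of variables. It is shown that its order-invariance problem is decidable, in the finite as well as on arbitrary structures, even if sentences may use the successor relation of the order. For $k\ge 3$ variables the problem is co-$(k-2)$-\NEXP-complete in both settings. For two-variable logic on arbitrary structures it is co\NEXP-complete. The results rest on an optimal satisfiability test for the adjacent fragment with equality and a linear order, and on a theorem that reduces invariance under all reorderings of an infinite structure to invariance under one definable operation.
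\end{abstract}

\section{Introduction}

A sentence is \emph{order-invariant} if it may mention a linear order on the domain but its truth value never depends on which order is chosen. Such sentences model queries that use the order in which data is stored without revealing it. To use them as a query language one has to recognise them, and for first-order logic this is undecidable \cite{Libkin}.

Zeume and Harwath \cite{ZH} proved that order-invariance on finite structures is decidable for two-variable logic (\fotwo). They reduced the problem to satisfiability with two linear orders. Bednarczyk and Grange \cite{BG} obtained co\NEXP-completeness. Recently Bednarczyk, Kojelis and Szyma\'nski \cite{BKS} extended this bound to sentences that also use the successor relation $S$ of the order. Their proof needs only one order, because any two orders on a finite set are connected by swaps of neighbouring elements.

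These results are restricted to two variables and to finite structures. In this article we remove both restrictions.

We work with the \emph{adjacent fragment} $\AF$ of Bednarczyk, Kojelis and Pratt-Hartmann \cite{BKP}. Its formulas quantify $x_1,x_2,\dots$ in this order, and the indices of neighbouring arguments of an atom differ by at most one. An example is
\[
\forall x_1\forall x_2\forall x_3\big(R(x_1,x_2,x_3)\wedge x_1<x_2\to\exists x_4\,(R'(x_4,x_3,x_2,x_1)\wedge x_3<x_4)\big).
\]
Up to renaming of variables $\AF$ contains \fotwo, and it contains the fluted fragment. Unlike \fotwo, it can speak about tuples of more than two distinct elements. Its $k$-variable part is denoted by $\AF^k$.

\begin{maintheorem}
Order-invariance of $\AF$ is decidable, on finite and on arbitrary structures, with and without the successor relation. In all four cases it is co-$(k-2)$-\NEXP-complete for $\AF^k$ for every $k\ge3$, and co\NEXP-complete for \fotwo.
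\end{maintheorem}

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Logic} & \textbf{Finite structures} & \textbf{Arbitrary structures}\\
\hline\hline
\fotwo\ with $<$ & co\NEXP\ \cite{BG,BKS} & co\NEXP\ $\bigstar$\\
\fotwo\ with $<,S$ & co\NEXP\ \cite{BKS} & co\NEXP\ $\bigstar$\\
\hline
$\AF^k$, $k\ge3$, with $<$ or $<,S$ & co-$(k-2)$-\NEXP\ $\bigstar$ & co-$(k-2)$-\NEXP\ $\bigstar$\\
$\AF$ with $<$ or $<,S$ & \TOWER\ $\bigstar$ & \TOWER\ $\bigstar$\\
\hline
\end{tabular}
\caption{The classes for which order-invariance is complete. The entries marked $\bigstar$ are proved here.}
\end{figure}

On arbitrary structures, decidability for \fotwo\ without $S$ follows from the theorem of Toru\'nczyk and Zeume on two linear orders \cite{TZ}. Neither of the known reductions covers $S$. The first leads to two orders with both successors, where finite satisfiability is undecidable \cite{Manuel}. The second is unsound on infinite structures: no swap affects the sentence ``there is a greatest element''.

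We replace swaps by \emph{flips}. A flip moves an arbitrary subset of the domain to the front of the order and reverses it. Finitely many flips do not connect all orders on an infinite set. For adjacent sentences they nevertheless suffice.

\begin{maintechnical}
An $\AF$-sentence is order-invariant on all structures if and only if it is invariant under flips on all structures. For $k\ge 3$, satisfiability and finite satisfiability of $\AF^k$ with a linear order and its successor are $(k-2)$-\NEXP-complete.
\end{maintechnical}

\subsection*{Discussion}

For $\AF^k$ without an order, \cite{BKP} gives $\lfloor k/2\rfloor$-\NEXP-hardness and membership in $(k-1)$-\NEXP. The bound $(k-2)$-\NEXP\ is obtained there only in the absence of equality. Our upper bound holds with equality, order and successor.

The adjacency condition cannot be relaxed. Any further argument sequence makes satisfiability and finite satisfiability undecidable \cite{BKP}, and these problems reduce to non-invariance (Section~\ref{sec:inv}).

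Several tools come from earlier work. Removing one variable at a time, with the help of primitive generators and predicates for palindromes, is the strategy of \cite{BKP}. We need a stronger form of it, whose models are determined by a finite colouring of pairs. Collecting witnesses in three layers goes back to \cite{GKV}, and was used with orders in \cite{Otto,ZH,BG,BKS}. Our stars correspond to the connector-types of \cite{PST,BKP}.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:one} solves a constraint problem over one linear order. Section~\ref{sec:many} reduces $\AF$ to that problem, and Section~\ref{sec:lower} gives the matching lower bound. Flips and invariance are treated in Section~\ref{sec:inv}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordered Structures}

Signatures are finite and consist of relation symbols of positive arity. Structures are non-empty and may be infinite. The \emph{successor relation} of a strict linear order $<$ consists of the pairs $a<b$ with no element in between. We write $(\fA,<)$ for the expansion of $\fA$ by $<$ and its successor relation $S$.

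A sentence $\varphi$ over $T\cup\{<,S\}$ is \emph{order-invariant} on a class of $T$-structures if, for each $\fA$ in the class, the truth value of $\varphi$ in $(\fA,<)$ is the same for all linear orders $<$. Sentences without $S$ are a special case.

A \emph{split-ordered} structure with domain $A$ has a linear order $<$, a unary relation $P$, and relations $S_0,S_1,S_2$. Here $S_j$ is the successor relation of the restriction of $<$ to $P_j$, where $P_0=A$, $P_1=P$ and $P_2=A\setminus P$. Thus $S_0=S$. Further relations are arbitrary. Two distinct elements are \emph{close} if some $S_j$ relates them in one direction, and \emph{remote} otherwise. An element has at most two close elements on each side.

\subsection{The Adjacent Fragment}

Let $[m]=\{1,\dots,m\}$ and $\bar x_m=(x_1,\dots,x_m)$. A function $f\colon[m]\to[j]$ is \emph{adjacent} if $|f(p+1)-f(p)|\le1$ for all $p<m$. For a $j$-tuple $\bar a$ put $\bar a^f=(a_{f(1)},\dots,a_{f(m)})$. An \emph{adjacent atom} is an atom $R(\bar x^f)$ with $f$ adjacent, where $R$ may be equality.

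The sets $\AF^{[j]}$, $j\ge0$, are defined by simultaneous induction. The set $\AF^{[j]}$ contains the adjacent atoms in $x_1,\dots,x_j$ and is closed under Boolean connectives. If $\varphi\in\AF^{[j+1]}$, then $\exists x_{j+1}\varphi$ and $\forall x_{j+1}\varphi$ belong to $\AF^{[j']}$ for all $j'\ge j$. The $\AF$-sentences are the members of $\AF^{[0]}$, and those of $\AF^k$ use only $x_1,\dots,x_k$.

A sentence is in \emph{normal form with $k$ variables} if it reads
\[
\forall\bar x_k\,\beta\ \wedge\ \bigwedge_{i\in[n]}\forall\bar x_{k-1}\exists x_k\,\eta_i ,
\]
where $\beta$ and the $\eta_i$ are Boolean combinations of adjacent atoms. The next two lemmas are standard; see \cite{GKV,BKP}.

\begin{lemma}\label{lem:nf}
From a sentence $\varphi$ of $\AF^k$ or \fotwo, where $k\ge2$, one can compute in polynomial time a sentence in normal form with $k$ variables whose models have exactly the models of $\varphi$ as reducts.
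\end{lemma}

\begin{proof}
Name the quantified subformulas by fresh symbols, from the inside out, and add both implications of each definition. A subsentence is named by a unary symbol that is required to be constant. Finally shift the variable indices in each conjunct.
\end{proof}

\begin{lemma}\label{lem:binary}
An $\AF$-sentence with only unary and binary symbols is equivalent to an \fotwo-sentence.
\end{lemma}

\begin{proof}
By induction, each formula is a Boolean combination of two-variable formulas whose free variables lie in some $\{x_p,x_{p+1}\}$. For $\exists x_{j+1}$, pass to disjunctive normal form and move the quantifier inwards.
\end{proof}

A tuple $\bar a$ \emph{generates} $\bar a^f$ if $f$ is adjacent and surjective. It is \emph{primitive} if no shorter tuple generates it. Every tuple has a primitive generator. A \emph{defect} of $\bar a$ is a pair $p<q$ such that $(a_p,\dots,a_q)$ is a palindrome. For a set $D$ of pairs, $f\equiv_Dg$ means that $f(p)$ and $g(p)$ are related by the equivalence closure of $D$ for all $p$.

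\begin{theorem}[{\cite[Theorems 1 and 4]{PH}}]\label{thm:prim}
The primitive generator of a tuple is unique up to reversal. If $\bar a$ is primitive with defect set $D$, and $f,g$ are adjacent and surjective, then $\bar a^f=\bar a^g$ if and only if $f\equiv_Dg$.
\end{theorem}

\subsection{Constraint Problems}

Fix a finite set of atoms in $x,y$ that is closed under substituting $x$ or $y$ for the variables and contains $x=y$, $x<y$, $P(x)$ and the $S_j(x,y)$. A \emph{label} is a truth assignment to these atoms that is realised by a pair in some split-ordered structure. Let $\Gamma$ be the set of labels, and let $\bar\gamma$ result from $\gamma$ by exchanging $x$ and $y$. The label of a remote pair is \emph{upward} if it contains $x<y$, and \emph{downward} otherwise.

A \emph{star} is a set of labels. The star of an element $a$ consists of the labels of all pairs $(a,b)$. A \emph{constraint problem} is a pair $(\Gamma,\cX)$, where $\cX$ is a set of stars given by a membership test. A \emph{solution} is a split-ordered structure in which every element has its star in $\cX$.

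We consider only stars with the following necessary properties. Exactly one label contains $x=y$. All labels agree on the atoms in $x$ alone. For each $j$, at most one label contains $S_j(x,y)$ and at most one contains $S_j(y,x)$.

\section{Warm-Up: One Linear Order and Its Successors}\label{sec:one}

There are exponentially many stars in $|\Gamma|$. The following bound depends only on the number of labels, which will save one exponential in Section~\ref{sec:many}.

\begin{theorem}\label{thm:constraint}
Whether $(\Gamma,\cX)$ has a solution, and whether it has a finite solution, can be decided non-deterministically in time polynomial in $|\Gamma|$, using membership tests for $\cX$.
\end{theorem}

In this section ``polynomial'' refers to $|\Gamma|$. A \emph{word} is a finite or countable linear order in which each position $a$ carries a star $X(a)$. The stars determine $P$, and hence the relations $S_j$. A label $\gamma$ is \emph{admissible} for $(a,b)$ if $\gamma\in X(a)$, $\bar\gamma\in X(b)$, and $\gamma$ agrees with the word on $=$, $<$ and the $S_j$. Whenever we give $(a,b)$ the label $\gamma$, we give $(b,a)$ the label $\bar\gamma$. A non-empty word over $\cX$ becomes a solution once all pairs have admissible labels and each $\gamma\in X(a)$ is given to some pair $(a,b)$. Such a $b$ is a \emph{witness} of $a$.

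A word is \emph{locally correct} if the following holds for all $j$ and $a$, together with its mirror image for predecessors. The star $X(a)$ has a label $\gamma$ containing $S_j(x,y)$ if and only if $a$ has an $S_j$-successor $b$, and in that case $\bar\gamma\in X(b)$. This $\gamma$ is then the unique admissible label of $(a,b)$. Indeed, for $a\in P_j$ with $j\ge1$, the $S_0$-label of $a$ is also its $S_j$-label exactly if the $S_0$-successor of $a$ lies in $P_j$.

The \emph{interface} of a word records the following for each $j$:
\begin{itemize}
\item whether $P_j$ is empty, whether it has a first element, and whether it has a last element;
\item the label containing $S_j(y,x)$ at the first element and the label containing $S_j(x,y)$ at the last element, if they exist;
\item whether all conditions of local correctness for $S_j$ hold, except for the predecessor condition at the first element and the successor condition at the last.
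\end{itemize}
There are polynomially many interfaces. The interface determines whether a word is locally correct. The interface of an ordered sum of words is determined by the index order and the interfaces of the summands.

An \emph{expression} builds a word from single positions and the empty word. The operations are $u+v$, the repetitions $u^\omega$ and $u^{\omega^*}$, and the dense shuffle of finitely many words. Subexpressions may be shared. The interface of an expression is computable in polynomial time. For sums and repetitions one compares the facing ends of neighbouring summands, and in a shuffle no $S_j$-pair connects two summands.

A label $\gamma$ is \emph{cofinal} in a non-empty word if every position lies strictly below one whose star contains $\gamma$. \emph{Coinitial} labels are defined symmetrically.

\begin{lemma}\label{lem:expr}
For every non-empty word $u$ there is an expression of polynomial size that has the same interface, uses only stars of $u$, and retains all cofinal and all coinitial labels of $u$.
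\end{lemma}

\begin{proof}
We use the theorem of L\"auchli and Leonard \cite{LL} in its version for coloured orders (see \cite{CCP}): a first-order sentence that holds in a countable word over a finite alphabet holds in a word given by an expression. Interfaces are first-order definable. So every interface of a word over the stars of $u$ is that of an expression over these stars. Generate these interfaces one operation at a time, keeping one expression for each. With sharing, all of these expressions have polynomial size. We call them \emph{small}.

Suppose that $u$ has a cofinal label. By Ramsey's theorem, $u=u_0+u_1+u_2+\cdots$ with $u_0$ non-empty, where all sums $u_p+\dots+u_q$ with $1\le p\le q$ have the same interface $e$. For each cofinal label choose such a sum and a position in it whose star contains the label. Replace the parts before and after that position by small expressions. The sum $v$ of the resulting expressions has interface $e$. Hence $u_0+v^\omega$ has the interface and the cofinal labels of $u$. Treat the left end symmetrically, and replace the remaining middle part by a small expression.
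\end{proof}

A \emph{certificate} consists of a non-empty finite sequence of \emph{blocks} and the data named in (C3) and (C4) below. A block is either a \emph{point}, that is, a single position, or a \emph{cloud}, that is, a non-empty word given by an expression. We require the following.
\begin{enumerate}
\item[(C1)] The sum of the blocks is locally correct and uses only stars from $\cX$.
\item[(C2)] Let $X$ occur in a block $B$ and $Y$ in a block $B'$, where $B$ precedes $B'$ or $B=B'$ is a cloud. Unless $B$ and $B'$ are close points, there is an upward $\gamma\in X$ with $\bar\gamma\in Y$.
\item[(C3)] There are sets of points $W_0\subseteq W_1\subseteq W_2$ and admissible labels for the pairs in $W_1\times W_2$. Under these labels each point of $W_i$ has all its witnesses in $W_{i+1}$, for $i=0,1$.
\item[(C4)] Let $X$ occur in a block $B$ that is not a point of $W_1$, and let $\gamma\in X$ be upward. Either $\bar\gamma$ is cofinal in a cloud at or after $B$, or a point of $W_0$ after $B$ whose star contains $\bar\gamma$ is \emph{designated} for $\gamma$. The mirror condition holds for downward labels. The points designated for the same $B$ and $X$ are distinct.
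\end{enumerate}
These conditions can be checked in polynomial time. Theorem~\ref{thm:constraint} therefore follows from the next lemma.

\begin{lemma}\label{lem:cert}
If there is a certificate, then there is a solution. If there is a solution, then there is a certificate of polynomial size. The same holds for finite solutions and certificates without clouds.
\end{lemma}

\begin{proof}
Given a certificate, we label the pairs of its word. Equal and close pairs get their unique admissible labels. The pairs in $W_1\times W_1$ and $(W_1\setminus W_0)\times W_2$ get their labels from (C3). Now all of $W_1$ has its witnesses.

Everything close to a point of $W_0$ lies in $W_1$. So the pairs $(a,e)$ with $a\notin W_1$ and $e\in W_0$ are remote and still unlabelled. We use them for the designated witnesses of (C4).

Each remaining requirement $(a,\gamma)$ has infinitely many candidates in a cloud. Treat these countably many requirements in turn. At each step only finitely many pairs between $a$ and that cloud are labelled, so a candidate is available. All other pairs are labelled using (C2). The result is a solution, and it is finite if there are no clouds.

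Conversely, take a solution, which we may assume to be countable, and fix a witness for every element and every label in its star. Put $K=|\Gamma|\ge3$. To \emph{trim} a set of elements from above, remove its greatest element $K$ times, or as often as possible. If this stops early with a non-empty remainder, place a \emph{boundary} at the upper end of the downward closure of the remainder. Trimming from below is symmetric and is done independently.

For each label, trim in both ways the set of elements whose star contains it. Let $W_0$ consist of the removed elements. For $i=0,1$ let $W_{i+1}$ consist of $W_i$ and the witnesses of its elements. These sets have polynomial size. Next, for each star, trim in both ways the set of elements with that star.

The points are all removed elements and the elements of $W_2$. If the solution is finite, we make every element a point. The clouds are the maximal intervals that contain no point and cross no boundary. There are finitely many blocks. A boundary placed for a label is approached by a cloud in which that label is cofinal, or coinitial, respectively. We \emph{mark} these at most $2|\Gamma|$ clouds and the points of $W_2$.

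Conditions (C1) and (C3) hold. So does (C2) for two points. Let $Y$ occur in a cloud $B'$. By trimming, every element in or before $B'$ lies below at least three elements with star $Y$. One of them is remote from it, which gives (C2). The case where only $B$ is a cloud is symmetric.

For (C4), choose $a\in B$ with star $X$. First designate those remote witnesses of $a$ that lie in $W_0$. Let $b\notin W_0$ be its witness for an upward $\gamma$. Then $b$ was left over when the set for $\bar\gamma$ was trimmed from above. If $K$ elements were removed, they lie above $b$, and we designate one that is still unused. Otherwise $\bar\gamma$ is cofinal in a marked cloud at or after $B$. Downward labels are symmetric.

It remains to shrink the sequence. Whenever two of its prefixes have the same interface and differ only by unmarked blocks, delete those blocks. Polynomially many blocks remain. Replace each cloud according to Lemma~\ref{lem:expr}. The interface of the whole word is unchanged, so (C1) persists. Close points remain close and no block gains a star, so (C2) persists. A point of $W_1$ keeps its $S_j$-neighbours, which are marked, and by (C1) it gains no new ones. So (C3) persists. Condition (C4) uses only marked blocks as witnesses.
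\end{proof}

\section{Many Variables and One Linear Order}\label{sec:many}

\begin{theorem}\label{thm:upper}
For $k\ge3$, satisfiability and finite satisfiability of $\AF^k$ on split-ordered structures are in $(k-2)$-\NEXP.
\end{theorem}

Call a structure \emph{path-determined} if its pairs can be coloured with finitely many colours so that, for each relation $R$ of arity $m\ge2$, the truth of $R(a_1,\dots,a_m)$ depends only on the colours of $(a_1,a_2),\dots,(a_{m-1},a_m)$. The theorem will follow from the construction behind the next lemma. Path-determinedness is needed in Section~\ref{sec:inv}.

\begin{lemma}\label{lem:reduction}
From an $\AF$-sentence $\varphi$ one can compute an \fotwo-sentence $\varphi_2$ with the following properties.
\begin{enumerate}
\item[(a)] Every model of $\varphi$ expands to a model of $\varphi_2$.
\item[(b)] For every model $\fB$ of $\varphi_2$ there is a path-determined model of $\varphi$ on the same domain that agrees with $\fB$ on the unary and binary symbols of $\varphi$.
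\end{enumerate}
\end{lemma}

We shall define relations on sequences of colours, which we view as walks in a graph. A \emph{graph} $G$ has vertices and directed edges, possibly with loops and parallel edges. Every edge has a reverse. Every vertex has one distinguished \emph{trivial} loop, and only the trivial loops are their own reverses.

A \emph{walk of length $m$} consists of $m$ vertices joined by $m-1$ edges. For adjacent $f$, the walk $u^f$ follows an edge of $u$ when $f$ increases, its reverse when $f$ decreases, and a trivial loop otherwise. Generation, primitivity and defects are defined as for tuples. Here a palindrome is a walk equal to its reverse. A palindrome of length $m$ is generated by its first $\lceil m/2\rceil$ vertices and the edges between them.

\begin{lemma}\label{lem:walks}
Let $u,v$ be primitive walks with $u^f=v^g$, where $f,g$ are adjacent and surjective. Then $v$ is $u$ or its reverse. If $v=u$, then $f\equiv_Dg$ for the defect set $D$ of $u$.
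\end{lemma}

\begin{proof}
Remove the trivial loops and take the universal covering tree of the relevant component. A walk lifts to a tuple of tree vertices in which consecutive entries are equal or neighbours. The lift determines the walk. We can choose lifts with $\tilde u^f=\tilde v^g$. They are primitive, since a shorter generator of a lift projects to a shorter generator of the walk. By Theorem~\ref{thm:prim}, $\tilde v$ is $\tilde u$ or its reverse.

Let $v=u$ have length at least two. Being primitive, $u$ is not a palindrome, so $\tilde v=\tilde u$. Theorem~\ref{thm:prim} applies again, and every defect of $\tilde u$ is a defect of $u$.
\end{proof}

A \emph{valuation} on $G$ assigns a set of walks of length $m$ to each $m$-ary symbol. A walk $u$ satisfies $R(\bar x^f)$ if $u^f$ belongs to the set for $R$. Equality is interpreted by the trivial loops.

A \emph{colouring} $h$ of a set $A$ by $G$ maps each $a\in A$ to a vertex and each pair $(a,b)$ to an edge from $h(a)$ to $h(b)$. We require that $h(b,a)$ is the reverse of $h(a,b)$, and that $h(a,b)$ is trivial exactly if $a=b$. Each tuple $\bar a$ gives a walk $h(\bar a)$, and $h(\bar a^f)=h(\bar a)^f$. Thus a valuation induces a structure on $A$, which is path-determined if $G$ is finite.

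A valuation is an \emph{$h$-model} of a sentence in normal form with $k$ variables if
\begin{itemize}
\item every walk of length $k$ satisfies $\beta$, and
\item for each $i$, each $a\in A$ and each walk $u$ of length $k-1$ ending in $h(a)$, there is a $c\in A$ such that the extended walk $u\cdot h(a,c)$ satisfies $\eta_i$.
\end{itemize}
The structure induced by an $h$-model is a model.

\begin{lemma}\label{lem:elim}
Let $\varphi$ be in normal form with $\ell+1\ge3$ variables. In exponential time one can compute a sentence $\psi$ in normal form with $\ell$ variables such that:
\begin{enumerate}
\item[(a)] Every model of $\varphi$ expands to a model of $\psi$.
\item[(b)] For every colouring $h$, every $h$-model of $\psi$ can be turned into an $h$-model of $\varphi$ without changing the unary and binary symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
An adjacent atom is \emph{long} if it contains $x_1$ and $x_{\ell+1}$, and hence all variables. The \emph{mirror image} of a formula replaces each $x_p$ by $x_{\ell+2-p}$. Let $\Theta$ consist of the long atoms of $\varphi$ and their mirror images. A \emph{table} is a truth assignment $t$ to $\Theta$. The table $\bar t$ gives each atom the value that $t$ gives to its mirror image. We write $\theta[t]$ for the result of substituting the values of $t$ into $\theta$.

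For $2\le j\le\ell$ take a fresh $j$-ary symbol $\Pal_j$. Let $\hat\beta$ be the conjunction of $\beta$, its mirror image, and the clauses
\begin{equation}\label{eq:pal}
\bigwedge_{(p,q)\in D}\Pal_{q-p+1}(x_p,\dots,x_q)\ \to\ \big(R(\bar x^f)\leftrightarrow R(\bar x^g)\big).
\end{equation}
There is one clause for any two atoms $R(\bar x^f),R(\bar x^g)\in\Theta$ and each set $D$ of pairs $p<q$ other than $(1,\ell+1)$ such that $f\equiv_Dg$.

A \emph{name} is a bit string of a polynomial length that is fixed below. A \emph{plan} is a sequence $(\nu,\nu_1,t_1,\dots,\nu_n,t_n)$ of names and tables in which $\nu_i=\nu_{i'}$ implies $t_i=t_{i'}$. We attach a plan to every $\ell$-tuple by polynomially many fresh $\ell$-ary symbols. The tuple has name $\nu$, and it asks for an $i$th witness with name $\nu_i$ and table $t_i$.

Let $(\nu,\nu_1,t_1,\dots)$ denote the plan of $(x_1,\dots,x_\ell)$, and $(\nu',\nu'_1,t'_1,\dots)$ the plan of $(x_{\ell+1},\dots,x_2)$. The quantifier-free formula $\mu_i(\bar x_{\ell+1})$ states that
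\[
\nu'=\nu_i,\qquad t'_{i'}=\bar t_i\text{ for all $i'$ with }\nu'_{i'}=\nu,\qquad\text{and}\qquad(\hat\beta\wedge\eta_i)[t_i].
\]
It has no long atoms. Consider the following sentences, where $i\in[n]$ and $g$ ranges over the adjacent functions $[\ell+1]\to[\ell]$.
\begin{enumerate}
\item[(E1)] $\forall\bar x_\ell\exists x_{\ell+1}\,\mu_i$.
\item[(E2)] $\forall\bar x_{\ell+1}\bigvee_t\hat\beta[t]$.
\item[(E3)] $\forall\bar x_\ell\,\beta(\bar x^g)$.
\item[(E4)] $\forall\bar x_\ell\,\big(\mu_i(\bar x^g)\to\eta_i(\bar x^g)\big)$, if $g(\ell+1)\in g([\ell])$.
\item[(E5)] $\forall\bar x_{\ell-1}\exists x_\ell\,\eta_i(\bar x^g)$, if $g(\ell+1)=\ell\notin g([\ell])$.
\item[(E6)] Every $\ell$-tuple carries a plan, and $\forall\bar x_\ell\,\Pal_j(\bar x^f)$ holds for every adjacent $f\colon[j]\to[\ell]$ with $f(p)=f(j+1-p)$ for all $p$.
\end{enumerate}
Only (E1) and (E2) use $\ell+1$ variables. Polynomially many of their atoms contain $x_1$, and none of these contains $x_{\ell+1}$. For each truth assignment $\lambda$ to these atoms, take a fresh $(\ell-1)$-ary symbol $Q_\lambda$ and add
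\begin{enumerate}
\item[(E7)] $\forall\bar x_\ell\,\big(\lambda\to Q_\lambda(x_2,\dots,x_\ell)\big)$.
\end{enumerate}
Replace each sentence in (E1) and (E2), with matrix $\theta$, by one sentence for each $\lambda$, with matrix $Q_\lambda(x_2,\dots,x_\ell)\to\theta[\lambda]$. These no longer mention $x_1$, so we lower all indices by one. Together with (E3)--(E7) they form $\psi$.

A model of (E1)--(E6) expands to a model of $\psi$ by taking the least relations $Q_\lambda$ that satisfy (E7). Conversely, every $h$-model of $\psi$ is an $h$-model of (E1) and (E2).

\medskip\noindent\emph{Proof of (a).}
Take a model of $\varphi$ and interpret the $\Pal_j$ by the palindromes. Then $\hat\beta$ holds for all tuples, which gives (E2). Sentences (E3) and (E5) follow from $\varphi$. It remains to define the plans.

For each $\ell$-tuple $z=(z_1,\dots,z_\ell)$ and each $i$, choose $c$ with $\eta_i(z,c)$. Let $t_i(z)$ be the table of $(z,c)$, and call $(c,z_\ell,\dots,z_2)$ the $i$th \emph{partner} of $z$. The \emph{tail} of $z$ is $(z_2,\dots,z_\ell)$. Tuples whose tails are equal or mutually reverse form a \emph{cell}. The partners of a tuple lie in its cell.

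The \emph{sort} of $z$ consists of its tail and of the truth values, under the assignment $(x_{\ell+1},\dots,x_2):=z$, of those atoms of $\hat\beta$ and the $\eta_i$ that avoid $x_1$. A cell has at most exponentially many sorts.

Fix a cell. Let $Z_0$ contain $n+\ell$ tuples of each sort, or all of them if there are fewer. For $j=0,1$ let $Z_{j+1}$ consist of $Z_j$ and the partners of its members. Give the tuples of $Z_2$ distinct non-zero names, and all other tuples the name zero. Names of polynomial length suffice.

For each $z\notin Z_1$, replace every partner outside $Z_0$ by a tuple of $Z_0$ of the same sort whose first entry does not occur in $z$. The size of $Z_0$ allows us to do this so that equal partners stay equal and distinct partners stay distinct. The plan of $z$ lists its name, the names of its partners after this replacement, and the original tables $t_i(z)$. This gives (E6).

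Let $z'=(c,z_\ell,\dots,z_2)$ now be the $i$th partner of $z$. We check $\mu_i(z,c)$. The first condition is clear, and the third holds because sorts were preserved. The second applies only if $z$ is also a partner of $z'$. In that case both lie in $Z_1$, since tuples outside $Z_1$ have partners in $Z_0$ and tuples in $Z_0$ have partners in $Z_1$. So the two tables are those of $(z,c)$ and its reverse. This proves (E1).

For (E4), suppose that $\mu_i(z,c)$ holds and $c$ occurs in $z$. By its name, $(c,z_\ell,\dots,z_2)$ is the $i$th partner of $z$. It cannot be a replacement, so $\eta_i(z,c)$ holds.

\medskip\noindent\emph{Proof of (b).}
Take an $h$-model of $\psi$. From each pair of mutually reverse primitive walks of length $\ell+1$ choose one walk $u$, if possible one that satisfies some $\mu_i$. In that case let $t$ be the table $t_i$ referred to by $\mu_i$. Otherwise take $t$ from (E2). In both cases $u$ satisfies $\hat\beta[t]$. For each atom $R(\bar x^f)\in\Theta$, put $u^f$ into the set for $R$ or remove it, as $t$ prescribes.

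By Lemma~\ref{lem:walks}, different pairs affect different walks. By the same lemma, (E6) and the clauses~\eqref{eq:pal}, no walk receives two different values. Only walks with a primitive generator of length $\ell+1$ are affected. Hence all atoms that are not long keep their values, and so do all atoms on non-primitive walks of length $\ell+1$. In particular, unary and binary symbols are unchanged.

Now $\beta$ holds on primitive walks because of $\hat\beta[t]$. A non-primitive walk of length $\ell+1$ has the form $v^g$ with $v$ of length $\ell$, after padding a generator with trivial loops. It satisfies $\beta$ by (E3).

Every primitive walk that satisfies $\mu_i$ now satisfies $\eta_i$. Indeed, all formulas $\mu_i$ true on the chosen walk $u$ refer to the same name, and hence to the table $t$. By the second condition in $\mu_i$, all formulas $\mu_{i'}$ true on the reverse of $u$ refer to $\bar t$.

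Finally let $u$ be any walk of length $\ell$ ending in $h(a)$, and let $i\in[n]$. By (E1), some $w=u\cdot h(a,c)$ satisfies $\mu_i$. If $w$ is primitive, it satisfies $\eta_i$. Otherwise write $w=v^g$ as above. If $g(\ell+1)\in g([\ell])$, then $w$ satisfies $\eta_i$ by (E4).

If not, $g(\ell+1)$ is an endpoint of the range of $g$. After reversing and re-padding the generator we may assume $g(\ell+1)=\ell$, so that $g(\ell)=\ell-1$. The initial part $v'$ of $v$ of length $\ell-1$ then ends in $h(a)$. By (E5) there is a $c'$ such that the walk
\[
(v'\cdot h(a,c'))^g=u\cdot h(a,c')
\]
satisfied $\eta_i$ before the change. It is not primitive, so it still does.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\varphi_k$ be a normal form of $\varphi$ with $k\ge3$ variables. Apply Lemma~\ref{lem:elim} repeatedly to obtain $\varphi_{k-1},\dots,\varphi_2$. Part (a) is immediate.

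For (b), expand $\fB$ by an arbitrary linear order. Let $h(a)$ and $h(a,b)$ be the atomic types of $a$ and $(a,b)$ in this expansion. The realised types form a finite graph. Because of the order, only the types $h(a,a)$ are their own reverses.

Let the set for $R$ consist of the walks $e^f$ such that the type $e$ contains $R(\bar x^f)$. If $e^f$ uses a non-trivial edge, it determines $e$ and $f$ up to exchanging the two variables. Otherwise the truth of the atom depends only on the one vertex of $e^f$. So each edge $h(a,b)$ satisfies the same atoms as $(a,b)$, and we have an $h$-model of $\varphi_2$. Lemma~\ref{lem:elim} turns it into an $h$-model of $\varphi_k$, which induces the required structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Treat $<$, $P$ and the $S_j$ as ordinary symbols. By Lemma~\ref{lem:reduction}, the sentences $\varphi$ and $\varphi_2$ have split-ordered models on the same domains. The length of $\varphi_3$ is $(k-3)$-fold exponential in $|\varphi|$.

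Consider the last step, from $\varphi_3$ to $\varphi_2$. Apart from the atoms with a symbol $Q_\lambda$, the number of atoms in $\varphi_2$ is polynomial in $|\varphi_3|$. We build the set $\Gamma$ of labels from these atoms, so $|\Gamma|$ is exponential in $|\varphi_3|$.

Outside (E7), the symbols $Q_\lambda$ occur only negatively and only as $Q_\lambda(x_1)$. We may therefore give them their least interpretation, under which $Q_\lambda(a)$ holds exactly if $\bar\gamma$ satisfies $\lambda$ for some $\gamma$ in the star of $a$. Let $\cX$ consist of the stars $X$ for which, with these values of the $Q_\lambda$, every remaining universal matrix holds for all labels in $X$ and every existential matrix holds for some label in $X$.

The solutions of $(\Gamma,\cX)$ are the reducts of the split-ordered models of $\varphi_2$. Membership in $\cX$ takes time exponential in $|\varphi_3|$. Now apply Theorem~\ref{thm:constraint}.
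\end{proof}

Lemma~\ref{lem:reduction} preserves all binary relations, so it also lifts the results on two orders in \cite{ZH,TZ} from \fotwo\ to $\AF$.

\begin{corollary}
Finite satisfiability of $\AF$ is decidable with two linear orders and the successor of one of them, and with two successors and the order of one of them. Satisfiability of $\AF$ with two linear orders is decidable.
\end{corollary}

\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $k\ge3$, satisfiability and finite satisfiability of $\AF^k$ are $(k-2)$-\NEXP-hard, even for sentences without order whose models all have at least two elements.
\end{theorem}

We use nested binary counters, as in \cite{PST}. There each level of nesting costs two variables. We reduce the cost to one by storing, with a tuple, a position at which two numbers differ.

Put $N_1=2^n$ and $N_{j+1}=2^{N_j}$. Unary symbols divide the elements into levels. An element $a$ of level $1$ has a value $\val(a)<N_1$, coded by $n$ unary symbols. Level $j$ is \emph{exact} if $\val$ maps it bijectively onto $\{0,\dots,N_j-1\}$. If level $j-1$ is exact, an element $a$ of level $j$ has the value whose bit at position $\val(b)$ is $E(b,a)$, for $b$ of level $j-1$.

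A \emph{$1$-numeral} on $\bar x_m$ is a list of $n$ quantifier-free adjacent formulas in $\bar x_m$, read as a binary number. It counts as both left and right. For $j\ge2$, a \emph{left $j$-numeral} is a quantifier-free adjacent formula $s(x_0,\bar x_m)$, and a \emph{right $j$-numeral} is such a formula $s(\bar x_m,x_{m+1})$. Its bits are read off as the extra variable ranges over level $j-1$. Indices are shifted wherever $x_0$ is used.

For example, $\val(x_1)$ is a left numeral and $\val(x_m)$ is a right numeral. A left numeral remains one when the tuple is extended on the right, and symmetrically.

A condition on $m$-tuples is \emph{enforceable} if there is an $\AF^k$-sentence of polynomial size, with fresh symbols including an $m$-ary $C$, such that the following holds. In every expansion satisfying the sentence, $C$ implies the condition. In some such expansion, $C$ is equivalent to it. We write the condition in square brackets for the atom $C(\bar x_m)$. Such atoms will be used only positively.

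\begin{lemma}\label{lem:compare}
Assume that the levels below $j$ are exact. Let $s$ be a left and $s'$ a right $j$-numeral on $\bar x_m$. Then $s\ne s'$ is enforceable if $m+j-1\le k$, and $s=s'$ is enforceable if $m+j\le k$.
\end{lemma}

\begin{proof}
For $j=1$ both conditions are quantifier-free. Let $j\ge2$. The formulas below are universally quantified, with $x_0$ and $x_{m+1}$ restricted to level $j-1$. Equality is enforced by
\[
C(\bar x_m)\to[\val(x_0)\ne\val(x_{m+1})]\vee\big(s(x_0,\bar x_m)\leftrightarrow s'(\bar x_m,x_{m+1})\big).
\]
The bracket compares $(j-1)$-numerals on $m+2$ variables. By induction this is possible if $m+j\le k$.

For inequality, use fresh symbols to form a left $(j-1)$-numeral $p$, a right $(j-1)$-numeral $p'$ and an atom $B(\bar x_m)$. Require
\begin{align*}
C(\bar x_m)&\to[p=p'],\\
C(\bar x_m)&\to[\val(x_0)\ne p']\vee\big(s(x_0,\bar x_m)\leftrightarrow B(\bar x_m)\big),\\
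C(\bar x_m)&\to[p\ne\val(x_{m+1})]\vee\big(s'(\bar x_m,x_{m+1})\leftrightarrow\neg B(\bar x_m)\big).
\end{align*}
The first bracket is an equality on $m$ variables, and the others are inequalities on $m+1$ variables. By induction all three are available if $m+j-1\le k$. The formulas force $s$ and $s'$ to differ at position $p$. Conversely, if $s\neq s'$, let $p$ and $p'$ denote a position where they differ, and let $B$ be the bit of $s$ there. The recursion has constant depth, so the size is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By induction on $j\le k-2$, we make $\val(x_1)+1$ modulo $N_j$ a left $j$-numeral and force level $j$ to be exact. The elements of value zero are definable with two variables.

For $j=1$ the increment is quantifier-free. For $j\ge2$ it is the exclusive or of $E(x_0,x_1)$ and a carry bit $F(x_0,x_1)$. We require $F(b,a)$ for $a$ of level $j$ and $b$ of level $j-1$ and value zero. For $x_2$ of level $j$, and $x_1,x_3$ of level $j-1$ with $x_3$ non-zero, we require
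\[
[\val(x_1)+1\ne\val(x_3)]\vee\big(F(x_3,x_2)\leftrightarrow(F(x_1,x_2)\wedge E(x_1,x_2))\big).
\]
For exactness, state that some element of level $j$ has value zero, that every $x_1$ of level $j$ has an $x_2$ of level $j$ with $[\val(x_1)+1=\val(x_2)]$, and that distinct elements of level $j$ satisfy $[\val(x_1)\ne\val(x_2)]$. Lemma~\ref{lem:compare} provides all brackets, since $2+j\le k$.

Given a tile system and $n$ in unary, it is $(k-2)$-\NEXP-hard to decide whether the torus of side $N_{k-2}$ can be tiled with a prescribed tile at the origin \cite[Section 6.1]{BGG}. We add \emph{grid elements}. Each carries a tile and two coordinates, coded like the values of level $k-2$. We state that some grid element has coordinates $(0,0)$ and the prescribed tile, that every grid element has a right and an upper neighbour with matching tiles, and that grid elements with different tiles differ in a coordinate. Only comparisons on pairs are needed. Every model yields a tiling, and every tiling yields a finite model.
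\end{proof}

For $k=3$ the sentence just constructed uses only two variables.

\section{Order-Invariance and Flips}\label{sec:inv}

\begin{theorem}\label{thm:main}
Order-invariance is co\NEXP-complete for \fotwo, co-$(k-2)$-\NEXP-complete for $\AF^k$ with $k\ge3$, and \TOWER-complete for $\AF$. This holds on finite and on arbitrary structures, with and without $S$.
\end{theorem}

For a linear order $<$ and a subset $P$ of its domain, the \emph{flip} $<^P$ lists $P$ in reverse, followed by the other elements in their old order. A sentence is \emph{flip-invariant} on a class if it has the same truth value in $(\fA,<)$ and $(\fA,<^P)$ for all $\fA$ in the class and all $<$ and $P$.

\begin{theorem}\label{thm:flip}
If a sentence of $\AF$ or \fotwo\ is flip-invariant on all structures, then it is order-invariant on all structures.
\end{theorem}

Call two linear orders on a set \emph{similar} if there is a finite partition such that on each part they are equal or mutually reverse. Any two orders on a finite set are similar.

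\begin{lemma}\label{lem:similar}
A sentence that is flip-invariant on $\fA$ does not distinguish similar orders on $\fA$.
\end{lemma}

\begin{proof}
Flipping a part once or twice moves it to the front, in either of its two directions. Doing this for all parts in turn transforms both orders into the same one.
\end{proof}

We first prove Theorem~\ref{thm:flip} for an \fotwo-sentence $\varphi$ over $T\cup\{<,S\}$, where $T$ has only unary and binary symbols. Assume that $\varphi$ is flip-invariant on all structures and is written without universal quantifiers. Fix a set $A$ with two linear orders $<_1,<_2$. A $T$-structure on $A$ is \emph{separating} if it satisfies $\varphi$ under $<_1$ but not under $<_2$. For $a\ne b$, the \emph{binary type} $\tp(a,b)$ records the true $T$-atoms that contain both elements.

The next lemma changes a separating structure so that two finite sets supply all kinds of witnesses. We shall place one of these sets below the remaining elements and the other above them.

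\begin{lemma}\label{lem:surgery}
Let $\fA$ be separating, let $I\subseteq A$, and let $\pi$ be a finite colouring of $A$. There are disjoint finite sets $L,U\subseteq I$ and a separating structure $\fA'$, which differs from $\fA$ only in binary types of pairs within $I$, such that:
\begin{enumerate}
\item[(a)] Every triple $(\pi(a),\tp(a,b),\pi(b))$ realised by distinct $a,b\in I$ in $\fA'$ is realised by distinct elements of $I$ in $\fA$.
\item[(b)] For distinct $a,b\in I\setminus(L\cup U)$, each of $L$ and $U$ contains an element $e$ with $\pi(e)=\pi(b)$ and $\tp(a,e)=\tp(a,b)$ in $\fA'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the number of colours, $t$ the number of binary types, and $s$ the number of subformulas of $\varphi$. Put $K=t+2s$ and $d=4Kp4^s+1$.

For every $a\in I$, every colour and every binary type, \emph{select} $d$ elements $b\in I\setminus\{a\}$ with this colour and this value of $\tp(a,b)$, or all of them if there are fewer. This gives a directed graph of bounded out-degree. Its finite subgraphs have bounded chromatic number, and by compactness so does the graph itself. Let $\kappa\colon I\to[m]$ be a proper colouring, and put $\kappa=0$ outside $I$.

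Let $<'_i$ sort $A$ by $\kappa$ and break ties by $<_i$. It is similar to $<_i$. By Lemma~\ref{lem:similar} it suffices to preserve the truth values of $\varphi$ under $<'_1$ and $<'_2$.

The \emph{class} of $a\in I$ consists of $\pi(a)$ and the truth values at $a$, under both new orders, of all subformulas with at most one free variable. There are at most $p4^s$ classes. In each class with at least $4K$ elements, \emph{reserve} $2K$ elements with the greatest $\kappa$-values and $2K$ others with the least. Put half of each group into $L$ and half into $U$. Reserve all elements of the smaller classes and put them into $L$. Fewer than $d$ elements are reserved.

For each element, each of the two orders and each existential subformula true there, fix a witness. An element has at most $2s$ fixed witnesses. Add to $L$ every element of $I\setminus U$ that is a fixed witness of a reserved element. Add also every element of $I\setminus U$ that is first or last, in one of the orders, among the elements with its $\kappa$-value.

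Let $a\in I\setminus(L\cup U)$. Consider in turn each combination of a colour and a binary type that $a$ realises with some element of $I\setminus(L\cup U)$. Either that element was selected for $a$, or $d$ elements with this combination were. In both cases some selected $b$ with this combination is not reserved.

Assume $\kappa(b)>\kappa(a)$; the other case is symmetric. The class of $b$ has $K$ reserved elements in $L$ and $K$ in $U$ whose $\kappa$-value is at least $\kappa(b)$. From each of these two groups choose an $e$ that is not a fixed witness of $a$ and has not yet been chosen for $a$. This is possible because each group is used at most $t$ times for $a$. Give $(a,e)$ the binary type that $(a,b)$ has in $\fA$.

This defines $\fA'$, and (a) and (b) hold. Since $a$ is neither first nor last among the elements with its $\kappa$-value, neither $b$ nor $e$ is its successor. So the changed pair $(a,e)$ agrees with the old pair $(a,b)$ on both orders, both successors, the binary type and the classes of its members. No pair consisting of an element and one of its fixed witnesses has changed.

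By induction on subformulas, all truth values are preserved. A true existential subformula keeps its fixed witness. If a false one gained a witness through a changed pair, the corresponding old pair would make it true in $\fA$ at an element of the same class, which is impossible.
\end{proof}

\begin{lemma}\label{lem:flip2}
The sentence $\varphi$ is order-invariant on all structures.
\end{lemma}

\begin{proof}
Suppose that there is a separating structure for some $(A,<_1,<_2)$. By Lemma~\ref{lem:similar}, $A$ is infinite. By Ramsey's theorem, the two orders are equal or mutually reverse on an infinite subset. By compactness and the L\"owenheim--Skolem theorem, we may assume that $A$ is countable and has such a subset $H$ of order type $\mathbb Q$. We identify $(H,<_1)$ with $\mathbb Q$.

Let $r$ be the quantifier rank of $\varphi$. We place the elements of $A$ on the real line in $r$ rounds, from the outside inwards. Put $J_0=\mathbb R$ and $J_j=(-1/j,1/j)$ for $j\ge1$. The set $I_j$ of elements not placed before round $j$ will eventually lie in $J_j$. Initially $I_0=A$, and $\pi_0(a)$ is the unary atomic type of $a$.

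In round $j$, for $0\le j<r$, apply Lemma~\ref{lem:surgery} to the current structure, $I_j$ and $\pi_j$. Place $L$ at distinct irrational points of $J_j$ below $J_{j+1}$, and $U$ at such points above $J_{j+1}$. Place every other element of $H\cap I_j$ whose rational lies outside $J_{j+1}$ at that rational. This determines $I_{j+1}$.

For every pair not contained in $I_{j+1}$, the binary type and the direction $\delta(a,b)\in\{<,>\}$ are now final. For $a\in A$ define the finite colouring $\pi_{j+1}(a)=(\pi_j(a),Y_j(a))$, where
\[
Y_j(a)=\big\{(\delta(a,b),\tp(a,b),\pi_j(b)) : b\ne a,\ \{a,b\}\not\subseteq I_{j+1}\big\}.
\]
By Lemma~\ref{lem:surgery}(b), all distinct $a,b\in I_{j+1}$ satisfy
\begin{equation}\label{eq:both}
(<,\tp(a,b),\pi_j(b))\in Y_j(a)\quad\text{and}\quad(>,\tp(a,b),\pi_j(b))\in Y_j(a).
\end{equation}
This is a property of the triple $(\pi_{j+1}(a),\tp(a,b),\pi_{j+1}(b))$. All later colourings refine $\pi_{j+1}$, so by Lemma~\ref{lem:surgery}(a) it survives the later rounds.

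After the last round, place $H\cap I_r$ at its rationals. For $i=1,2$, complete the placement by embedding the countable order $(I_r\setminus H,<_i)$ into the irrationals of $J_r$. Let $\prec_i$ be the resulting order on $A$. It is similar to $<_i$: take the finitely many elements of the sets $L$ and $U$ as singletons, the rest of $H$ as one part, and everything else as another. So the final structure satisfies $\varphi$ under $\prec_1$ but not under $\prec_2$.

All but finitely many rationals are occupied, so both orders have empty successor relations. By~\eqref{eq:both}, under either order $Y_j(a)$ is the set of triples $(\delta(a,b),\tp(a,b),\pi_j(b))$ for \emph{all} $b\ne a$. By induction on $j$, the truth value at $a$ of a two-variable formula of rank at most $j$ therefore depends only on $\pi_j(a)$, and not on $i$. For $j=r$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
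Every \fotwo-sentence is equivalent to an $\AF$-sentence \cite{BKP}. So let $\varphi$ be a flip-invariant $\AF$-sentence over $T\cup\{<,S\}$ that is not order-invariant. Form the conjunction of $\varphi$ for one order and $\neg\varphi$ for a second order, treating both orders and their successors as ordinary binary symbols. By Lemma~\ref{lem:reduction}, there is a path-determined $T$-structure on which $\varphi$ distinguishes two linear orders.

Introduce a binary symbol for each colour of pairs in this structure. Every non-unary relation of $T$ is then defined by a quantifier-free adjacent formula in these symbols. Substituting the definitions into $\varphi$ gives an $\AF$-sentence $\varphi^*$ with only unary and binary symbols. It is not order-invariant.

On any structure for the new signature, the definitions yield a $T$-structure that does not depend on the order. Hence $\varphi^*$ is flip-invariant on all structures. This contradicts Lemmas~\ref{lem:binary} and~\ref{lem:flip2}.
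\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order-invariance coincides with flip-invariance. On finite structures this is Lemma~\ref{lem:similar}, and on arbitrary structures it is Theorem~\ref{thm:flip}.

In a split-ordered structure, the flip $<^P$ and its successor relation are defined by
\begin{gather*}
(P(x)\wedge\neg P(y))\vee(P(x)\wedge P(y)\wedge y<x)\vee(\neg P(x)\wedge\neg P(y)\wedge x<y),\\
S_1(y,x)\vee S_2(x,y)\vee(M_1(x)\wedge M_2(y)).
\end{gather*}
Here $M_j$ marks the least element of $P_j$, if there is one. An $\AF^2$-sentence $\chi$ defines $M_1$ and $M_2$. Let $\varphi^P$ result from $\varphi$ by substituting the two formulas for $<$ and $S$. Then $\varphi$ fails to be flip-invariant exactly if
\[
\chi\wedge(\varphi\leftrightarrow\neg\varphi^P)
\]
has a split-ordered model, finite or arbitrary as the case may be. This sentence lies in the same fragment as $\varphi$. The upper bounds follow from Lemma~\ref{lem:nf} and Theorem~\ref{thm:upper}, with $k=3$ for \fotwo. For unbounded $k$, the procedure iterates an exponential construction at most linearly often, so it lies in \TOWER\ \cite{Schmitz}.

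For the lower bounds we use the standard reduction from satisfiability; compare \cite{BG}. Let $\psi$ be a sentence without order and $Z$ a fresh unary symbol. Consider
\[
\psi\wedge\forall x_1\forall x_2\,\big(x_1<x_2\wedge Z(x_2)\to Z(x_1)\big).
\]
If $\psi$ has no model with at least two elements, this sentence is order-invariant. Otherwise it is not: let $Z$ be a singleton, and place it first in one order and last in another. Now apply Theorem~\ref{thm:lower}, the remark following its proof, and the \TOWER-hardness of satisfiability and finite satisfiability of $\AF$ \cite{BKP}. In the last case, one-element models are tested separately.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

Order-invariance is decidable for the whole adjacent fragment. For each number of variables its complexity is that of validity, whether or not the structures are finite and whether or not the successor is available. We leave the following questions open.
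\begin{enumerate}
\item Does Theorem~\ref{thm:flip} hold for all first-order sentences, or at least for two-variable logic with counting? Lemma~\ref{lem:surgery} creates new witnesses, so it does not preserve counting formulas.
\item What is the complexity of invariance under all well-orders? The proof of Lemma~\ref{lem:flip2} passes through dense orders.
\item What is the exact complexity of $\AF^k$ with two linear orders?
\end{enumerate}

\end{document}
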